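# Gluing edges: a short proof of the dichotomy for counting edge-injective homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curticapean, Dell, and Roth proved that edge-injective homomorphisms from a class of patterns can be counted in polynomial time if the class has bounded weak vertex-cover number, and that the problem is #W[1]-complete for every other hereditary class. We give a short proof of this dichotomy that starts directly from counting cliques and uses no outside result except Ramsey's theorem.

The main observation is that gluing two edges of a pattern removes at most two vertices and at least one edge. Quotients attaining both bounds cannot cancel in the inclusion–exclusion formula for edge-injectivity. Along the way we reprove the hardness of counting $k$-matchings in line graphs and in bipartite graphs of high girth with degree at most two on one side. We also extend the dichotomy to recursively enumerable classes of bounded degree, hereditary or not.

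## 1 Introduction

Counting perfect matchings has been a benchmark for hardness since Valiant's work on the permanent [14]. In parameterized counting complexity [9], counting matchings with $k$ edges has a similar status. It is #W[1]-complete [2, 8], so it is not expected to be solvable in time $f(k)\cdot\mathrm{poly}(n)$.

Curticapean, Dell, and Roth [6] showed that this hardness survives strong restrictions on the host graph. They used this to classify the complexity of counting *edge-injective* homomorphisms, which are those that send distinct edges to distinct edges. The purpose of this paper is to give a simpler proof of their classification and of the two theorems on matchings behind it.

### 1.1 Matchings in restricted host graphs

**Theorem 1** ([6, Theorem 2]). *Counting $k$-matchings is #W[1]-complete on line graphs. Under #ETH, it cannot be done in time $f(k)\cdot n^{o(k/\log k)}$ for any computable $f$.*

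**Theorem 2** ([6, Theorem 1]). *Fix $c\in\mathbb N$. Both conclusions of Theorem 1 hold on bipartite graphs of girth at least $c$ in which one side has maximum degree at most two. They also hold for counting edge-colorful $k$-matchings in such graphs.*

In [6], Theorem 2 comes first. It is derived from the hardness of edge-colorful matchings by means of colorful Holant problems, matchgates, and combined signatures. Theorem 1 is then obtained by analyzing a linear system that does not have full rank. The uncolored part of Theorem 2 also follows from later work of Bressan, Goldberg, Meeks, and Roth [1] on somewhere dense classes.

We reverse the order and need none of these tools. In §3 we reduce counting cliques directly to counting matchings in line graphs. The reduction follows the homomorphism-basis method of Curticapean, Dell, and Marx [5], which builds on Lovász [11]. The difficulty in that method is to show that a hard term does not cancel. When the constraints say that certain *vertices* have distinct images, the sign of a term is determined by its number of vertices [5, 12]. Constraints on *edges* do not obey this rule, and our contribution is a substitute for it.

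To isolate the surviving term, we filter by vertex count and then by edge colors, as described by Curticapean [3]. We include the few lines this takes.

In §4 we deduce Theorem 2 from a form of Yan and Yeh's identity for matchings in subdivided graphs [17] (see also [16, Theorem 2.2]), which we prove as well.

### 1.2 A dichotomy for edge-injective homomorphisms

For a graph class $\mathcal H$, the problem $\#\mathrm{EdgInj}(\mathcal H)$ takes $H\in\mathcal H$ and a graph $G$ and asks for the number of edge-injective homomorphisms from $H$ to $G$. The parameter is $|V(H)|$. An *isolated edge* is a component with two vertices. The *weak vertex-cover number* of $H$ is its vertex-cover number after all isolated edges are removed. A class is *hereditary* if it is closed under induced subgraphs. The main theorem of [6] is the following.

**Theorem 3** ([6, Theorem 4]). *If the weak vertex-cover number is bounded on $\mathcal H$, then $\#\mathrm{EdgInj}(\mathcal H)$ is solvable in polynomial time. If it is unbounded and $\mathcal H$ is hereditary, then $\#\mathrm{EdgInj}(\mathcal H)$ is #W[1]-complete.*

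We prove this in §5. The algorithm of [6] sorts the quotients of $H$ into equivalence classes, computes the size of each class, and calls a subgraph-counting algorithm. Ours guesses the image of a vertex cover, as in [8, 15], and reads off one coefficient of a product of polynomials.

For hardness we keep the six pattern families of [6] and their apex gadgets. We obtain the families from a single application of Ramsey's theorem, and we do not need the subgraph dichotomy of [8].

The gluing argument also reaches classes that are not hereditary. The next result contains the cases of paths and cycles, which have a separate proof in [6, Theorem 5].

**Theorem 4.** *If $\mathcal H$ is recursively enumerable, has bounded maximum degree, and has unbounded weak vertex-cover number, then $\#\mathrm{EdgInj}(\mathcal H)$ is #W[1]-complete.*

We do not treat general non-hereditary classes, nor the independent result of [6] on perfect matchings.

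## 2 Preliminaries

Graphs are finite and simple unless stated otherwise. Hardness is with respect to fpt Turing reductions, and our source problem is counting $k$-cliques [9]. We write $\mathrm{Hom}(H,G)$ and $\mathrm{EdgInj}(H,G)$ for the numbers of homomorphisms and of edge-injective homomorphisms, and $m_k(G)$ for the number of $k$-matchings. If the edges of $G$ carry $k$ colors, a matching is *edge-colorful* if it has exactly one edge of each color.

A *wedge* is a path $P_2$ with two edges, and $k\cdot H$ denotes $k$ disjoint copies of $H$. An edge-injective image of a wedge in $G$ is an edge of the line graph $L(G)$, so

$$\mathrm{EdgInj}(k\cdot P_2,G)=2^k\,k!\cdot m_k(L(G)).\tag{1}$$

An *$F$-colored graph* is a graph $G$ together with a homomorphism $\gamma\colon G\to F$. The color of an edge of $G$ is its image in $E(F)$. Let $\mathrm{ColSub}(F,G)$ be the number of homomorphisms $\varphi\colon F\to G$ with $\gamma\circ\varphi=\mathrm{id}$.

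Given a graph $X$, let $X_k$ be the $K_k$-colored graph on $V(X)\times[k]$ in which $(u,i)$ and $(v,j)$ are adjacent when $i\ne j$ and $uv\in E(X)$. Then

$$\mathrm{ColSub}(K_k,X_k)=k!\cdot\#\{k\text{-cliques of }X\}.\tag{2}$$

**Membership in #W[1].** Call the edges and isolated vertices of $H$ its *pieces*. Form a graph whose vertices are the homomorphisms from single pieces to $G$. Join two of them if they belong to different pieces, agree on common vertices, and do not use the same edge of $G$. The cliques whose size is the number of pieces are the edge-injective homomorphisms from $H$ to $G$. Likewise, matchings are cliques in the graph that joins disjoint edges (of distinct colors, in the colorful case). So all our problems lie in #W[1], and only hardness needs proof.

**Running-time bounds.** The counting exponential-time hypothesis #ETH states that, for some $\varepsilon>0$, the satisfying assignments of $n$-variable 3-CNF formulas cannot be counted in time $O(2^{\varepsilon n})$. The #ETH clauses of Theorems 1 and 2, and nothing else in this paper, use the following counting version of a theorem of Marx.

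**Fact 5** ([7, Theorem 1.3], applied to the bounded-degree Beneš networks used there). *Under #ETH, $\mathrm{ColSub}(F,G)$ cannot be computed in time $f(F)\cdot|V(G)|^{o(m/\log m)}$, where $m=|E(F)|$.*

Curticapean [4] mentions recent subexponential algorithms for #3-SAT, which would make these clauses vacuous. Our reductions from $\mathrm{ColSub}$ are unconditional, and Theorems 3 and 4 do not involve #ETH.

## 3 Matchings in line graphs

### 3.1 Gluing edges

Fix an order $e_1,\dots,e_m$ of the edges of $H$. To *glue* one edge to another is to choose one of the two bijections between their endpoints and identify corresponding vertices. A *scheme* $S$ glues some of the edges of $H$, each to one earlier edge. Let $|S|$ be the number of gluings, and let $H/S$ be the resulting graph with parallel edges merged. We disregard schemes that create loops.

**Lemma 6.** *For all graphs $H$ and $G$, we have $\mathrm{EdgInj}(H,G)=\sum_S(-1)^{|S|}\,\mathrm{Hom}(H/S,G)$.*

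*Proof.* Write $[\,\cdot\,]$ for the indicator of a statement. For every homomorphism $\varphi\colon H\to G$,

$$[\varphi\text{ is edge-injective}]=\prod_{j=1}^m\Bigl(1-\sum_{i<j}[\varphi(e_i)=\varphi(e_j)]\Bigr).$$

Indeed, if $\varphi$ is edge-injective, then every factor is $1$. Otherwise, the first edge $e_j$ that repeats an earlier image repeats exactly one, and its factor is $0$. (This is a form of Jucys's factorization of the signed sum of all permutations [10].)

If $\varphi(e_i)=\varphi(e_j)$, then $\varphi$ respects exactly one of the two gluings of $e_j$ to $e_i$. Otherwise it respects neither. Expanding the product therefore gives $\sum_S(-1)^{|S|}[\varphi\text{ respects }S]$. No $\varphi$ respects a scheme that creates a loop, and the homomorphisms respecting $S$ correspond to those from $H/S$. Now sum over $\varphi$. ∎

Each gluing removes at most two vertices, and each glued edge merges with an earlier edge. Hence

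$$|V(H/S)|\ge|V(H)|-2|S|\qquad\text{and}\qquad|E(H/S)|\le|E(H)|-|S|.\tag{3}$$

We call $S$ *tight* if both are equalities. For example, the empty scheme is tight.

**Lemma 7.** *Let $S$ be a tight scheme for $H$ such that $F=H/S$ has no isolated vertices. Given an $F$-colored graph $G$, we can compute $\mathrm{ColSub}(F,G)$ in time $f(H)\cdot\mathrm{poly}(|V(G)|)$, for a computable $f$, with an oracle for $\mathrm{EdgInj}(H,\cdot)$. Each query has at most $(|V(H)|+1)\cdot|V(G)|$ vertices.*

*Proof.* Let $T$ be any scheme with $H/T\cong F$. Since $S$ is tight, the first inequality of (3) for $T$ gives $|T|\ge|S|$, and the second gives $|T|\le|S|$. So all such schemes have the same sign in Lemma 6. Let $s\ge1$ be their number.

For $A\subseteq E(F)$, let $G_A$ be obtained from $G$ by keeping only the edges with a color in $A$. Let $G_{A,t}$ be obtained from $G_A$ by replacing each vertex by $t$ copies and each edge by a $K_{t,t}$. Then $\mathrm{Hom}(J,G_{A,t})=t^{|V(J)|}\,\mathrm{Hom}(J,G_A)$ for every graph $J$. By Lemma 6 and inclusion–exclusion,

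$$p(t):=\sum_{A\subseteq E(F)}(-1)^{|E(F)\setminus A|}\,\mathrm{EdgInj}(H,G_{A,t})=\sum_T(-1)^{|T|}\,N_T\;t^{|V(H/T)|},$$

where $N_T$ counts the homomorphisms $\varphi\colon H/T\to G$ that use an edge of every color. We interpolate the polynomial $p$ from its values at $t=1,\dots,|V(H)|+1$.

Consider a scheme $T$ with $|V(H/T)|=|V(F)|$. If $\varphi$ is counted by $N_T$, then $\gamma\circ\varphi\colon H/T\to F$ is surjective on edges. It is thus surjective on vertices, hence bijective on vertices, and hence an isomorphism. Conversely, each isomorphism $H/T\to F$ equals $\gamma\circ\varphi$ for exactly $\mathrm{ColSub}(F,G)$ homomorphisms $\varphi$. The coefficient of $t^{|V(F)|}$ in $p$ is therefore

$$(-1)^{|S|}\cdot s\cdot|\mathrm{Aut}(F)|\cdot\mathrm{ColSub}(F,G).$$

The first three factors are nonzero and can be computed from $H$ and $S$. ∎

### 3.2 Wedge packings

**Lemma 8.** *Let $F$ have no isolated vertices and no isolated edges, and let $\ell=2|E(F)|-|V(F)|$. For any order of its edges, $H=\ell\cdot P_2$ has a tight scheme $S$ with $H/S\cong F$.*

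*Proof.* At each vertex $v$ of $F$, list the incident edges as $f_1,\dots,f_d$ and take the $d-1$ wedges $f_1f_2,\ f_2f_3,\ \dots,\ f_{d-1}f_d$. These are $\sum_v(\deg v-1)=\ell$ distinct wedges in total. They cover $E(F)$, because every edge has an endpoint of degree at least two.

Let $\psi\colon H\to F$ map the components of $H$ onto these wedges. For each edge $f$ of $F$, glue all preimages of $f$ other than the first to the first one, using the bijection given by $\psi$. This scheme $S$ has $|S|=2\ell-|E(F)|$, and it only identifies vertices with the same image under $\psi$.

It also identifies all preimages of any vertex $v$. Each of them lies on a preimage of some edge $f_i$ at $v$. For fixed $i$, those lying on preimages of $f_i$ are identified with one another. The center of the wedge for $f_if_{i+1}$ lies on preimages of both $f_i$ and $f_{i+1}$, which links consecutive groups.

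Thus $H/S\cong F$. Finally, $|E(H)|-|S|=|E(F)|$ and $|V(H)|-2|S|=2|E(F)|-\ell=|V(F)|$, so $S$ is tight. ∎

*Proof of Theorem 1.* Let $F$ be as in Lemma 8. By Lemmas 7 and 8 and equation (1), computing $\mathrm{ColSub}(F,G)$ reduces to counting $\ell$-matchings in line graphs of polynomial size, with $\ell\le2|E(F)|$. Taking $F=K_k$ for $k\ge 3$ gives #W[1]-hardness by (2).

The #ETH bound follows from Fact 5. The restriction on $F$ is harmless here, since $\mathrm{ColSub}$ is multiplicative over the components of $F$ and is trivial to compute for single vertices and edges. ∎

## 4 Matchings in restricted bipartite graphs

Let $G$ have $n$ vertices, and let $d$ be at least its maximum degree. Obtain $B_d(G)$ by subdividing each edge once and then attaching leaves until each original vertex has degree $d$. This graph is bipartite, with $V(G)$ on the left. Its right vertices have degree at most two, and its girth is twice that of $G$.

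**Lemma 9.** *We have*

$$m_{2k}(B_d(G))=\sum_{j=0}^k(-1)^j\,m_j(G)\binom{n-2j}{2k-2j}\,d^{\,2k-2j}.$$

*This is a polynomial in $d$ with constant term $(-1)^km_k(G)$. Hence $m_k(G)$ can be interpolated from $2k+1$ values of $d$.*

*Proof.* Consider the sets of $2k$ edges of $B_d(G)$ with distinct left endpoints. Such a set is a matching unless it contains both halves of some edge of $G$.

Fix $M\subseteq E(G)$ with $|M|=j$. No such set contains both halves of every edge of $M$, unless $M$ is a matching and $j\le k$. In that case the sets that do are obtained by choosing $2k-2j$ further left vertices and one of the $d$ edges at each. Inclusion–exclusion over $M$ gives the formula. ∎

*Proof of Theorem 2.* For uncolored matchings, start from Theorem 1 and apply Lemma 9 a total of $c+1$ times. Each round doubles the girth and the parameter and increases the size polynomially. Since $c$ is constant, both conclusions carry over.

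For edge-colorful matchings, first replace each edge of the input by $k$ parallel edges of colors $1,\dots,k$. The colorful matchings of this multigraph number $k!$ times the $k$-matchings of the input.

Now use a colored version of the same step. Given a $k$-edge-colored multigraph $G$, subdivide each edge of color $i$ and color its halves $i'$ and $i''$. Attach leaves until each original vertex meets exactly $d$ edges of each of the $2k$ colors. The result is a simple graph.

Choose one edge of each color, with distinct left endpoints. This choice is a matching unless, for some $i$, the edges of colors $i'$ and $i''$ are the halves of one edge. By inclusion–exclusion, the number of colorful matchings is

$$\sum_{I\subseteq[k]}(-1)^{|I|}\,m_I(G)\,(2k-2|I|)!\binom{n-2|I|}{2k-2|I|}\,d^{\,2k-2|I|},$$

where $m_I(G)$ counts the matchings of $G$ consisting of one edge of each color in $I$. The constant term in $d$ is $(-1)^km_{[k]}(G)$, so we can interpolate and iterate as before. ∎

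## 5 Edge-injective homomorphisms

### 5.1 The algorithm for bounded weak vertex-cover number

**Proposition 10.** *For every fixed $c$, we can compute $\mathrm{EdgInj}(H,G)$ in polynomial time when $H$ has weak vertex-cover number at most $c$.*

*Proof.* As in [6], we first remove isolated vertices and isolated edges one at a time. An isolated vertex contributes a factor $|V(G)|$. An isolated edge can be sent to any edge not used by the rest of $H$, in two directions, and contributes a factor $2(|E(G)|-|E(H)|+1)$. We then find a vertex cover $C$ with $|C|\le c$ by exhaustive search.

For an edge-injective $\varphi$, let $D=\varphi^{-1}(\varphi(C))$. Each vertex of $D\setminus C$ has an edge to $C$, and these edges have distinct images inside $\varphi(C)$. So $|D|\le c+\binom c2$. We can therefore enumerate all candidates for $D\supseteq C$ and for $\psi=\varphi|_D$. Here $\psi$ ranges over the edge-injective homomorphisms $H[D]\to G$ with $\psi(D)=\psi(C)$.

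It remains to count the edge-injective extensions of $\psi$ that send $V(H)\setminus D$ into $W=V(G)\setminus\psi(C)$. The *type* of a vertex outside $D$ is its neighborhood, a nonempty subset of $C$. Let $n_T$ be the number of such vertices of type $T$. A family $\mathcal T$ of pairwise disjoint nonempty subsets of $C$ *fits* $w\in W$ if $\psi$ maps $\bigcup\mathcal T$ injectively into the neighborhood of $w$.

An edge of $H$ outside $H[D]$ is mapped to a pair with exactly one endpoint $w\in W$. It can thus collide only with another edge mapped to a pair containing $w$. Hence an extension is an edge-injective homomorphism exactly when, for every $w\in W$, the vertices sent to $w$ have distinct types that form a family fitting $w$. The number of extensions is therefore $\prod_Tn_T!$ times the coefficient of $\prod_Tx_T^{n_T}$ in

$$\prod_{w\in W}\ \sum_{\mathcal T\text{ fits }w}\ \prod_{T\in\mathcal T}x_T.$$

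This polynomial has fewer than $2^c$ variables and degree at most $|V(G)|$ in each, so we can expand it in polynomial time. ∎

### 5.2 Hereditary classes

The *subdivided star* $SS_k$ consists of $k$ wedges that share one end vertex. The *windmill* $W_k$ consists of $k$ triangles that share one vertex. In both cases the shared vertex is the *center*.

**Lemma 11.** *For every $k\ge2$, each graph $H$ of sufficiently large weak vertex-cover number contains one of*

$$K_k,\quad K_{k,k},\quad k\cdot P_2,\quad k\cdot K_3,\quad SS_k,\quad W_k$$

*as an induced subgraph.*

*Proof.* Remove the isolated edges of $H$ and take a maximal matching $a_1b_1,a_2b_2,\dots$ in what remains. Its vertices form a vertex cover, so it is large. After possibly swapping $a_i$ and $b_i$, each $a_i$ has a neighbor $c_i\ne b_i$.

Color each pair $i<j$ by the pattern of equalities and adjacencies among $a_i,b_i,c_i,a_j,b_j,c_j$. By Ramsey's theorem, we may assume that all pairs in $\{1,\dots,2k\}$ have the same color. In particular, the triples $a_i,b_i,c_i$ all induce wedges or all induce triangles.

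Suppose that $x_1=y_2$ for letters $x,y\in\{a,b,c\}$. Then also $x_1=y_3=x_2$. From $x_2=y_2$ we get $x=y$, and from $x_1=x_2$ we get $x=c$. So either the triples are pairwise disjoint, or they share a single vertex $c_1=c_2=\cdots$ and are otherwise disjoint. Call a vertex *private* if it lies in exactly one triple.

Suppose that private vertices $x_1$ and $y_2$ are adjacent. Then $\{x_1,\dots,x_k\}$ and $\{y_{k+1},\dots,y_{2k}\}$ are completely joined, and each is a clique or an independent set. This gives an induced $K_k$ or $K_{k,k}$. Otherwise no edge joins private vertices of different triples, and the first $k$ triples induce one of the other four graphs. ∎

**Lemma 12.** *The problem $\#\mathrm{EdgInj}(\mathcal H)$ is #W[1]-hard when $\mathcal H$ is any one of the six families in Lemma 11.*

*Proof.* **Cliques.** The number $\mathrm{EdgInj}(K_k,X)$ is $k!$ times the number of $k$-cliques in $X$.

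**Bicliques.** Let $F=K_{k,k}$ have sides $\{1,\dots,k\}$ and $\{1',\dots,k'\}$. Given $X$, define an $F$-colored graph $G$ on $V(X)\times V(F)$. Join $(u,i)$ to $(v,j')$ if $i=j$ and $u=v$, or if $i\ne j$ and $uv\in E(X)$. Then $\mathrm{ColSub}(F,G)$ is $k!$ times the number of $k$-cliques in $X$. Apply Lemma 7 with $H=F$ and the empty scheme.

**Wedge packings.** This is Theorem 1 together with (1).

**Triangle packings and windmills.** Let $B$ be bipartite, and obtain $B^+$ by adding a vertex $z$ adjacent to all others. The triangles of $B^+$ are the edges of $B$ together with $z$. Two of them are edge-disjoint exactly when their edges in $B$ are vertex-disjoint, and then $z$ is their only common vertex. For $k\ge2$, the center of $W_k$ must thus be sent to $z$, and

$$\mathrm{EdgInj}(k\cdot K_3,B^+)=6^kk!\,m_k(B),\qquad\mathrm{EdgInj}(W_k,B^+)=2^kk!\,m_k(B).$$

Hardness follows from Theorem 2.

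**Subdivided stars.** Given $G$ and $d$ as in §4, obtain $G_d$ by attaching leaves until every vertex of $G$ has degree $d$. Then $B_d(G)$ is the incidence graph between $V(G)$ and $E(G_d)$. Obtain $Y$ from $G_d$ by adding a vertex $z$ adjacent to the vertices of $V(G)$.

An edge-injective homomorphism $SS_r\to Y$ that sends the center to $z$ amounts to a choice of distinct vertices $v_1,\dots,v_r\in V(G)$ and distinct edges $f_1,\dots,f_r\in E(G_d)$ with $v_i\in f_i$. So there are $r!\,m_r(B_d(G))$ of them.

To force the center to $z$, we use the anchor of [6]. Obtain $Y'$ from $Y$ by adding a path $z\,y\,y'$ on new vertices $y,y'$. Only a leaf of $SS_{r+1}$ can be mapped to $y'$. Its leg then occupies the new path, the center goes to $z$, and the other $r$ legs lie in $Y$. Hence, for $r\ge1$,

$$\mathrm{EdgInj}(SS_{r+1},Y')-\mathrm{EdgInj}(SS_{r+1},Y'-y')=(r+1)!\;m_r(B_d(G)).$$

With $r=2k$, Lemma 9 recovers $m_k(G)$, which is hard to compute by Theorem 1. ∎

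*Proof of Theorem 3.* The first statement is Proposition 10. For the second, Lemma 11 shows that $\mathcal H$ contains infinitely many members of one of the six families. Being hereditary, it contains that whole family, and Lemma 12 applies. ∎

### 5.3 Cycles, paths, and other patterns of bounded degree

*Proof of Theorem 4.* Given $X$ and $k\ge3$, let $F_0$ and $G_0$ be obtained from $K_k$ and $X_k$ by subdividing every edge once. Then $G_0$ is $F_0$-colored, and by (2) it suffices to compute $\mathrm{ColSub}(F_0,G_0)=\mathrm{ColSub}(K_k,X_k)$. Let $\ell=2|E(F_0)|-|V(F_0)|$.

The vertices of degree at least two cover all non-isolated edges of a graph, so their number is unbounded on $\mathcal H$. Since degrees are bounded, some $H\in\mathcal H$ has $\ell$ such vertices at pairwise distance at least five. They are the centers of $\ell$ wedges at pairwise distance at least three. We find such an $H$ by enumerating $\mathcal H$. We may discard its isolated vertices, since they only multiply oracle answers by known factors.

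Glue these wedges by the scheme $S$ from the proof of Lemma 8, so that they form $F_0$. This removes exactly $2|S|$ vertices and $|S|$ wedge edges. To see that $S$ is tight for $H$, we check that no other edge becomes a loop or merges with another edge. There are two kinds of such edges.

- The edge joins the two ends of a wedge. Since $F_0$ has girth six, the ends of a wedge in $F_0$ are nonadjacent, and distinct wedges have distinct pairs of ends.
- The edge has an endpoint $x$ outside all wedges. Then $x$ is not identified with anything. It has neighbors in at most one wedge, and the three vertices of that wedge remain distinct.

So $S$ is tight, and $F=H/S$ contains $F_0$ as a subgraph. Extend $G_0$ to an $F$-colored graph $G$ as follows. Add one vertex for each color in $V(F)\setminus V(F_0)$, and for each edge in $E(F)\setminus E(F_0)$, join the two color classes completely. Then $\mathrm{ColSub}(F,G)=\mathrm{ColSub}(F_0,G_0)$, and Lemma 7 computes this number. ∎
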